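# A short proof of the well-posedness of the low-pass filtered LU primitive equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorems of Debussche, Mémin and Moneyron on the stochastic primitive equations with a low-pass filtered hydrostatic balance. They provide martingale solutions, local pathwise solutions and, for the quasi-barotropic model, global pathwise solutions depending continuously on the initial state and the noise. We derive the pathwise theory from one deterministic inequality for the linear part, a contraction argument, and pointwise inequalities for the generator. We also make explicit a boundary compatibility condition which is implicit in the original proof, and show that it cannot be removed.

## Introduction

The viscous primitive equations of the ocean are globally well-posed in three dimensions, by a theorem of Cao and Titi [4]. This was extended to multiplicative noise in [7, 8], to a restricted class of transport noises in [3], and to transport noises with depth-independent horizontal part, on a periodic layer, in [1]. Debussche, Mémin and Moneyron [9] studied a model under location uncertainty (LU) whose hydrostatic balance retains a filtered transport of the vertical velocity. Their main result is the global well-posedness of its quasi-barotropic version in a bounded basin.

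In [9], the local solution is built from Galerkin approximations of a cut-off system, by tightness and the Gyöngy–Krylov criterion. It is made global by a chain of moment estimates, with repeated use of the Burkholder–Davis–Gundy inequality and two stochastic Grönwall lemmas. Three observations shorten this route.

1. In terms of curl and divergence, the pressure projector is a contraction and the stochastic diffusion cancels the transport noise in $H^1$. The resulting inequality (Proposition 4.2) serves for local existence, uniqueness, continuity and all the $H^1$ estimates.
2. Truncating the advection in a space-time norm turns the equation into a contraction. Iterating it gives the blow-up criterion at once.
3. Non-explosion only requires certain quantities to be almost surely finite. This follows from inequalities for the generator, so the global argument involves no moment bound and no estimate of a stochastic integral.

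The ingredients have precedents, and [1] is the closest work after [9]. The barotropic–baroclinic splitting is due to [4], and its $L^4$ form to [14]. Treating the transport noise as part of the linear operator follows [1, 2], and space-time truncations are used in [6]. Our corrected vorticity comes from [5]; see [13] for transport noise with slip conditions. Lemma 4.3 is a continuous-time form of the Robbins–Siegmund argument [17], close to the stochastic Grönwall lemma of [2]. Bounds in probability are also used in [18], for jump noise.

The hypotheses need a comment. As printed, those of [9] force the noise to vanish, because the Itô–Stokes drift is required to be both solenoidal and tangent to the boundary. We drop the first requirement. The noise coefficient must then satisfy the lateral boundary condition, as is tacitly assumed in [9, Section 4.1]. Without this condition the pathwise statements are false. Such compatibility conditions are known for Dirichlet problems [10, 11].

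Sections 1 and 2 present the models and the results. Sections 3, 4 and 5 treat martingale, local and global solutions. The appendix proves the two claims just made about the hypotheses.

## 1. The filtered models

### 1.1 Unknowns and boundary conditions

Let $\mathcal S=\mathcal S_H\times(-h,0)$, with $\mathcal S_H\subset\mathbb R^2$ smooth and bounded. Its top, bottom and lateral boundaries are $\Gamma_u,\Gamma_b,\Gamma_l$. We extend the outer normal $\mathbf n$ of $\Gamma_l$ to a smooth horizontal field independent of $z$. We write $\bar f=h^{-1}\int_{-h}^0f\,dz$ and $\tilde f=f-\bar f$.

The unknown is $U=(v,\theta)$, denoted by $U^*$ in [9]. Here $v$ is the horizontal velocity corrected by the Itô–Stokes drift, and $\theta=(\theta_1,\theta_2)$ gathers temperature and salinity. Set
$$w(v)=\int_z^0\nabla_H\cdot v\,dz',\qquad u=(v,w(v)).$$
The operator $\mathscr A$ acts on the component $i\in\{v,1,2\}$ as $-\mu_i\Delta_H-\nu_i\partial_z^2$, with $\mu_i,\nu_i>0$. For some $\alpha\ge0$, the boundary conditions are
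$$
\begin{aligned}
&\partial_zv=0,\quad w=0,\quad \partial_z\theta_1+\alpha\theta_1=\partial_z\theta_2=0&&\text{on }\Gamma_u,\\
&\partial_zv=0,\quad w=0,\quad \partial_z\theta=0&&\text{on }\Gamma_b,\\
&v\cdot\mathbf n=0,\quad \partial_{\mathbf n}v\times\mathbf n=0,\quad\partial_{\mathbf n}\theta=0&&\text{on }\Gamma_l.
\end{aligned}\tag{1.1}
$$

### 1.2 The noise

The noise is $\sum_k\phi_k\,d\beta^k$, with independent Brownian motions $\beta^k$ and deterministic, time-dependent modes $\phi_k=(\phi_k^H,\phi_k^z)$. The Itô–Stokes drift is $u_s=(v_s,w_s)$. For every $T>0$ we assume
$$
\begin{gathered}
\sup_{[0,T]}\Big(\sum_k\|\phi_k\|_{H^4}^2+\|u_s\|_{H^3}\Big)<\infty,\qquad \partial_tv_s\in L^2(0,T;L^2),\\
\nabla\cdot\phi_k=0,\qquad \phi_k\text{ and }u_s\text{ have zero normal component on }\partial\mathcal S.
\end{gathered}\tag{1.2}
$$
In the LU setting $u_s=\frac12\nabla\cdot a$ with $a=\sum_k\phi_k\otimes\phi_k$, but the proofs do not use this relation. By (1.2), $\mathcal T_k=\phi_k\cdot\nabla$ is skew-symmetric on $H^1$ for the $L^2$ product.

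The state is transported by $L_k=\mathcal T_k\Pi_k$, where the projector $\Pi_k$ depends on the model.

- In the filtered problem $(\mathcal P_K)$, $\Pi_k=I$.
- In the quasi-barotropic problem $(\hat{\mathcal P}_K)$, each mode is of one of two kinds. A *barotropic* mode has $\phi_k=(\phi_k^H(x,y),0)$ and $\Pi_k=I$. A *baroclinic* mode has $\overline{\phi_k^H}=0$ and $\Pi_k(v,\theta)=(\bar v,\theta)$.

In the second problem, therefore,
$$L_kv=\mathcal T_k\bar v+\bar{\mathcal T}_k\tilde v,\qquad \bar{\mathcal T}_k:=\overline{\phi_k^H}\cdot\nabla_H.\tag{1.3}$$
The stochastic diffusion is $-\frac12\sum_kL_k^*L_k=\frac12\sum_k\Pi_k\mathcal T_k^2\Pi_k$. On the velocity of $(\hat{\mathcal P}_K)$, this is the term $\frac12\nabla\cdot(a_{BT}\nabla v)+\frac12\nabla\cdot(\overline{a_{BC}}\nabla\bar v)$ of [9]. In all other cases it is $\frac12\nabla\cdot(a\nabla\,\cdot)$.

### 1.3 The remaining terms

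Let $K\in H^3(\mathbb R^3)$ and $\mathcal C_Kf=K*f$, where $f$ is extended by zero. Put $Jf=\nabla_H\int_z^0f\,dz'$ and $\hat w=w(v)+w_s$. Let $\Gamma$ be the Coriolis operator, and let $\ell\in\mathbb R^2$ contain the buoyancy coefficients. The other terms of the models act on the velocity:
$$
\begin{aligned}
F(U)={}&-\partial_tv_s-\mathscr Av_s-\tfrac12\textstyle\sum_kL_k^*L_kv_s-\Gamma(v+v_s)-u\cdot\nabla v_s\\
&+J\Big[\ell\cdot\theta+\mathcal C_K(u_s\cdot\nabla\hat w)+\tfrac12\textstyle\sum_k\mathcal T_k\mathcal C_K^*\mathcal C_K\mathcal T_k\hat w\Big],\\
g_k(U)={}&-L_kv_s-(\mathscr A+\Gamma)\phi_k^H-J\big[\mathcal C_K\mathcal T_k\hat w+\mathscr A\phi_k^z\big].
\end{aligned}
$$

## 2. Abstract setting and main results

### 2.1 Function spaces

We write $\|\cdot\|_j$ for the $H^j(\mathcal S)$ norm, and $\|\cdot\|$, $(\cdot,\cdot)$ for the norm and product of $L^2$. For sequences, $\|g\|_j^2=\sum_k\|g_k\|_j^2$. A field $(v,\theta)\in H^1$ is called *tangent* if $v\cdot\mathbf n=0$ on $\Gamma_l$. Constants $c,C>0$ may depend on $T$, $K$, the physical parameters and the supremum in (1.2).

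The orthogonal projector $\mathbf P$ applies the two-dimensional Leray projector to $\bar v$ and leaves $\tilde v,\theta$ unchanged. It is bounded on $H^1$. Define
$$H=\mathbf PL^2,\qquad V=\{U\in H\cap H^1\text{ tangent}\},\qquad \mathcal D(A)=\{U\in V\cap H^2\text{ satisfying (1.1)}\},$$
and $A=\mathbf P\mathscr A$. This operator is non-negative and self-adjoint, with compact resolvent and form domain $V$. Moreover,
$$\|U\|_V:=\|(A+1)^{1/2}U\|\simeq\|U\|_1,\qquad\|(A+1)U\|\simeq\|U\|_2.$$
These classical facts follow from separation of variables and elliptic regularity on $\mathcal S_H$; see [4, 16]. We denote by $P_n$ the projector on the first $n$ eigenfunctions of $A$. The letter $Q$ denotes one of the four projectors
$$U\mapsto U,\qquad U\mapsto(v,0),\qquad U\mapsto(0,\theta),\qquad U\mapsto(\bar v,0).$$
Like the $\Pi_k$, they commute with $\mathbf P$ and $A$.

Let $[f]$ be the norm of $L^2(-h,0;L^4(\mathcal S_H))$, and $|U|_*=[U]+[\nabla U]$. Ladyzhenskaya's inequality on horizontal slices gives
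$$[f]^2\le C\|f\|\,\|f\|_1,\qquad |U|_*^2\le C\|U\|_1\|U\|_2.\tag{2.1}$$
Let $B(U,U')=\mathbf P(u\cdot\nabla U')$. Since $\sup_z\|v\|_{L^4(\mathcal S_H)}\le C([v]+[\partial_zv])$ and $\sup_z\|w(v)\|_{L^4(\mathcal S_H)}\le C[\nabla v]$, we have
$$\|B(U,U')\|\le C([v]+[\partial_zv])[\nabla U']+C[\nabla v][\partial_zU']\le C|v|_*|U'|_*.\tag{2.2}$$

### 2.2 The abstract equation

Both problems read
$$dU+\big(A_\sigma U+B(U,U)\big)dt=\mathbf PF(U)\,dt+\sum_kG_k(U)\,d\beta^k,\qquad U(0)=U_0,\tag{2.3}$$
where
$$A_\sigma=A+\tfrac12\sum_k\mathbf PL_k^*L_k,\qquad G_k(U)=\mathbf P\big(g_k(U)-L_kU\big).$$
A *pathwise solution* up to a bounded stopping time $\tau$ is an adapted process which satisfies (2.3) in $H$ and has paths in
$$\mathcal X_\tau=C([0,\tau];V)\cap L^2(0,\tau;\mathcal D(A)).$$
For a *martingale solution*, the stochastic basis is part of the unknown, and (2.3) is tested against $\mathcal D(A)$. The compatibility condition is
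$$G_k(U)\in V\quad\text{for all }U\in\mathcal D(A),\text{ all }k\text{ and almost all }t.\tag{C}$$

### 2.3 Main results

**Theorem 1.** *Let $K\in H^3$ and assume (1.2). The following holds for both $(\mathcal P_K)$ and $(\hat{\mathcal P}_K)$.*

1. *For $U_0\in H$ there is a global martingale solution. It belongs to $L^2(\Omega;L^\infty(0,T;H))\cap L^2(\Omega;L^2(0,T;V))$ for all $T$.*
2. *Assume (C), fix a stochastic basis and let $U_0\in V$. There is a pathwise solution up to a stopping time $\tau>0$, with $\mathbb E\|U\|_{\mathcal X_\tau}^2<\infty$. Two pathwise solutions starting from $U_0$ are indistinguishable on their common interval.*

We measure the distance between two sets of noise data by
$$\delta=\sup_{[0,T]}\big(\|\phi'-\phi\|_4+\|u_s'-u_s\|_3\big)+\|\partial_t(v_s'-v_s)\|_{L^2(0,T;L^2)}.\tag{2.4}$$

**Theorem 2.** *Let $K\in H^3$ and $U_0\in V$, and assume (1.2) and (C).*

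1. *The problem $(\hat{\mathcal P}_K)$ has a unique global pathwise solution. Almost surely, $U\in C([0,\infty);V)\cap L^2_{loc}([0,\infty);\mathcal D(A))$.*
2. *Let $U^n$ be the solutions for data $(U_0^n,\phi^n,u_s^n)$ satisfying the same assumptions. If $U_0^n\to U_0$ in $V$ and $(\phi^n,u_s^n)\to(\phi,u_s)$ for the distance (2.4), then $U^n\to U$ in probability in $\mathcal X_T$.*

**Remark (relation with [9]).**

- These statements contain Theorems 1 and 2 of [9], whose hypotheses imply (1.2) and (C); see Appendix A.1. For time-independent data satisfying (1.2), condition (C) is also necessary for the pathwise conclusions; see Appendix A.2.
- Condition (C) involves no smallness. For instance, it holds if the modes are supported at distance at least $2r$ from $\Gamma_l$ and $K$ is supported in $\{|(x,y)|\le r\}$, since $g_k(U)-L_kU$ then vanishes near $\Gamma_l$.
- In [9], the noises converge in the sense that $\phi^n\to\phi$ in $L^\infty(0,T;\ell^2(H^4))$ and $a^n\to a$ in $H^1(0,T;H^3)$. This implies convergence for (2.4), because $H^4$ is an algebra.
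- In [9] the tracers have zero mean. The mean of $\theta_2$ is conserved, and so is that of $\theta_1$ if $\alpha=0$. Enforcing the constraint when $\alpha>0$ adds a multiple of $\int_{\Gamma_u}\theta_1$ to $F$, which affects none of the estimates below.

## 3. Martingale solutions

### 3.1 Preliminaries

The filter enters the proofs only through the next lemma. Let $m(t)=1+\|\partial_tv_s\|^2$, which is integrable on $[0,T]$.

**Lemma 3.1.** *The maps $F$ and $g$ are affine on $V$, and*
$$\|F(0)\|^2\le Cm,\quad\|F(U)-F(0)\|\le C\|U\|_1,\quad\|g(0)\|_1\le C,\quad\|g(U)-g(0)\|_j\le C\|U\|_j\quad(j=0,1).$$

*Proof.* The operators $\mathcal C_K,\mathcal C_K^*$ map $L^2$ to $H^3$, and $J$ maps $H^{j+1}$ to $H^j$. If $\xi$ is $u_s$ or $\phi_k$, an integration by parts without boundary term gives
$$\mathcal C_K(\xi\cdot\nabla f)=\sum_i\partial_iK*(\xi^if)-K*(f\,\nabla\cdot\xi).$$
Hence $\|\mathcal C_K(\xi\cdot\nabla f)\|_2\le C\|\xi\|_{C^1}\|f\|$, which we apply to $f=w(v)$ and $f=w_s$. For $\xi=\phi_k$ and $f=\nabla_H\cdot\int_z^0v$ we can integrate by parts again, because $v$ is tangent. This gives
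$$\|\mathcal C_K\mathcal T_kw(v)\|_1\le C\|\phi_k\|_{C^1}\|v\|.$$
These bounds control the filtered terms. The others are controlled by (1.2) and the embedding $H^3\subset C^1$. ∎

For a functional $\Phi$ and $U\in\mathcal D(A)$, the generator of (2.3) is
$$\mathscr L\Phi=\big(\Phi'(U),\,\mathbf PF(U)-A_\sigma U-B(U,U)\big)+\tfrac12\sum_k\Phi''(U)[G_k(U),G_k(U)].$$
Take $\Phi=\|U\|^2$. The advection vanishes. The stochastic diffusion contributes $-\sum_k\|L_kU\|^2$, which cancels the leading term of $\sum_k\|g_k-L_kU\|^2$. By Lemma 3.1 and Young's inequality,
$$\mathscr L\|U\|^2+c\|U\|_1^2\le C(m+\|U\|^2).\tag{3.1}$$

### 3.2 Proof of the first point of Theorem 1

We follow the compactness method of [12]. The Galerkin equations, obtained by applying $P_n$ to (2.3), also satisfy (3.1). Their solutions $U_n$ are therefore global, and Grönwall's lemma bounds $\mathbb E\int_0^T\|U_n\|_1^2$. Since $\sum_k(G_k(U),U)^2\le C\|U\|^2(1+\|U\|_1^2)$, the Burkholder–Davis–Gundy inequality then bounds $\mathbb E\sup_{[0,T]}\|U_n\|^2$.

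For $\varphi\in\mathcal D(A)$,
$$|(B(U,U'),\varphi)|=|(u\cdot\nabla\varphi,U')|\le C\|U\|_1\|U'\|_{L^3}\|\varphi\|_2,\qquad\sum_k\|G_k(U)\|_{V'}^2\le C(1+\|U\|^2).\tag{3.2}$$
So the drifts are bounded in probability in $L^{4/3}(0,T;\mathcal D(A)')$. The stochastic integrals are bounded in probability in $C^{1/4}([0,T];V')$, by Kolmogorov's criterion after stopping when $\|U_n\|$ is large. Thus $U_n$ is bounded in probability in
$$L^\infty(0,T;H)\cap L^2(0,T;V)\cap C^{1/4}([0,T];\mathcal D(A)').$$
By the Arzelà–Ascoli theorem and interpolation, this space embeds compactly in $C([0,T];V')\cap L^2(0,T;H)$.

Apply the Prokhorov and Skorokhod theorems jointly to $U_n$, the Brownian motions and the norms $\|U_n\|_{L^2(0,j;V)}$, $j\in\mathbb N$. On a new probability space and along a subsequence, almost surely and for all $T$, the processes $U_n$ converge to some $U$ in $C([0,T];V')\cap L^2(0,T;H)$ and stay bounded in $L^2(0,T;V)$. They therefore converge weakly in $L^2(0,T;V)$ and strongly in $L^2(0,T;L^3)$.

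Test the equation against an eigenfunction $\varphi$. The drift passes to the limit by (3.2), and $(G_k(U_n),\varphi)_k$ converges in $L^2(0,T;\ell^2)$. Stochastic integrals converge in probability when their integrands and Brownian motions converge in this way [7, Lemma 2.1]. Hence $U$ is a martingale solution for the filtration generated by $U$ and the limiting Brownian motions. Fatou's lemma gives the moment bounds. ∎

## 4. Local-in-time pathwise solutions

### 4.1 An $H^1$ inequality for the linear part

With $\operatorname{curl}v=\partial_xv_2-\partial_yv_1$, let
$$\mathsf DU=\Big(\sqrt{\mu_v}\operatorname{curl}v,\ \sqrt{\mu_v}\,\nabla_H\cdot v,\ \sqrt{\nu_v}\,\partial_zv,\ \big(\sqrt{\mu_i}\,\nabla_H\theta_i,\sqrt{\nu_i}\,\partial_z\theta_i\big)_{i=1,2}\Big).$$
As differential operators, $\mathsf D^*\mathsf D=\mathscr A$. The projector $\mathbf P$ subtracts a gradient independent of $z$, so its only effect on $\mathsf Df$ is to remove the vertical mean of the second entry. In particular,
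$$\|\mathsf DQ\mathbf Pf\|\le\|\mathsf Df\|\qquad(f\in H^1).\tag{4.1}$$

**Lemma 4.1.** *If $f\in H^1$ and $Q\mathbf Pf\in V$, then*
$$\|Q\mathbf Pf\|_V^2\le\|\mathsf Df\|^2+C\|f\|\,\|f\|_1.\tag{4.2}$$
*If $U\in\mathcal D(A)$, then*
$$(\mathcal T_k^2U,AU)+\|\mathsf D\mathcal T_kU\|^2\le C\|\phi_k\|_{C^1}^2\|U\|_1\|U\|_2.\tag{4.3}$$

*Proof. Step 1: a Green formula.* Let $U\in\mathcal D(A)$ and $\mathbf t=\mathbf n^\perp$. On $\Gamma_l$, (1.1) gives
$$\operatorname{curl}v=\partial_{\mathbf n}v\cdot\mathbf t-\partial_{\mathbf t}v\cdot\mathbf n=v\cdot\partial_{\mathbf t}\mathbf n.$$
In $\mathsf DU$, replace $\operatorname{curl}v$ by $\operatorname{curl}v-v\cdot\partial_{\mathbf t}\mathbf n$, which vanishes on $\Gamma_l$. Also replace $\partial_z\theta_1$ by $\partial_z\theta_1+\alpha(1+z/h)\theta_1$, which vanishes on $\Gamma_u\cup\Gamma_b$. The result is $\Xi U=\mathsf DU+\Lambda U$, for a smooth matrix $\Lambda$.

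For tangent $f\in H^1$, we then have $(\mathsf Df,\Xi U)=(f,\mathscr AU+\mathsf D^*\Lambda U)$, with no boundary term. Apply this to $\mathbf Pf$, which is also tangent. Since $\nabla_H\cdot v$ has zero vertical mean, $(\mathsf D\mathbf Pf,\Xi U)=(\mathsf Df,\Xi U)$. Therefore
$$(f,AU)=(\mathsf Df,\Xi U)+O(\|f\|\,\|U\|_1).\tag{4.4}$$
Taking $f=U$ gives $\|U\|_V^2\le\|\mathsf DU\|^2+C\|U\|\|U\|_1$. This extends to $V$ by density, and (4.2) follows from (4.1).

*Step 2: the commutator.* Define
$$S_kU=\big((v\cdot\mathcal T_k\mathbf n)\,\mathbf n,\,0\big),\qquad Z=\mathcal T_k+S_k.$$
On $\Gamma_l$ we have $Zv\cdot\mathbf n=\mathcal T_k(v\cdot\mathbf n)$, and $\mathcal T_k$ is a tangential derivative. So $Z$ maps tangent $H^2$ fields to tangent $H^1$ fields.

Let $f\in H^2$ be tangent. We use (4.4), the skew-symmetry of $\mathcal T_k$, and the fact that $\mathsf DZ-\mathcal T_k\mathsf D$ and $\mathsf DZ-\mathcal T_k\Xi$ have order one. Up to errors bounded by $C\|\phi_k\|_{C^1}\|f\|_1\|U\|_1$,
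$$(Zf,AU)\approx(\mathsf DZf,\Xi U)\approx(\mathcal T_k\mathsf Df,\Xi U)=-(\mathsf Df,\mathcal T_k\Xi U)\approx-(\mathsf Df,\mathsf DZU).$$
The two ends are continuous in $f\in H^1$. By density, the relation holds for all tangent $f\in H^1$. The choice $f=ZU$ gives (4.3) with $Z$ in place of $\mathcal T_k$. As $S_k$ has order zero, returning to $\mathcal T_k$ costs at most $C\|\phi_k\|_{C^1}^2\|U\|_1\|U\|_2$. ∎

**Proposition 4.2.** *Let $U\in\mathcal D(A)$, $f\in H$ and $\gamma\in\ell^2(H^1)$, and suppose that $\mathcal G_k=\mathbf P(\gamma_k-L_kU)\in V$ for all $k$. Let $W=QU$, the choice $W=(\bar v,0)$ being allowed for $(\hat{\mathcal P}_K)$ only. Then*
$$2\big(f-A_\sigma U,(A+1)W\big)+\sum_k\|Q\mathcal G_k\|_V^2+c\|W\|_2^2\le C\big(\|W\|_1^2+\|Qf\|^2+\|\gamma\|_1^2\big).$$

*Proof.* The projector $Q$ commutes with $L_k^*L_k$, and $QL_k=QL_kQ$. For the vertical mean, this is because a barotropic $\mathcal T_k$ commutes with it, while a baroclinic $\Pi_k$ coincides with it on velocities.

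Thus $Q\mathcal G_k=Q\mathbf P(\gamma_k-L_kW)$, and (4.2) gives
$$\sum_k\|Q\mathcal G_k\|_V^2\le\sum_k\|\mathsf DL_kW\|^2+C(\|\gamma\|_1+\|W\|_1)(\|\gamma\|_1+\|W\|_2).$$
On the other hand, (4.3) applied to $\Pi_kW$ gives
$$-2\big(A_\sigma W,(A+1)W\big)\le-2\|AW\|^2-\sum_k\|\mathsf DL_kW\|^2+C\|W\|_1\|W\|_2.$$
Add the two bounds and apply Young's inequality. ∎

From now on, (C) is assumed. Together with Lemma 3.1, the proposition yields
$$\mathscr L\|QU\|_V^2+c\|QU\|_2^2\le C\big(m+\|U\|_1^2+\|QB(U,U)\|^2\big).\tag{4.5}$$

### 4.2 Stability and uniqueness

Along a pathwise solution we have $d\Phi(U)=\mathscr L\Phi\,dt+dM$, with $M$ a continuous local martingale, for each of the functionals
$$\|U\|^2,\qquad\|QU\|_V^2,\qquad\|\partial_zv\|^2,\qquad\|\tilde v\|_{L^4}^4.$$
To see this, apply the finite-dimensional Itô formula to $P_nU$ and let $n\to\infty$. The paths converge in $\mathcal X_\tau$, the drifts in $L^2(0,\tau;H)$, and the noise coefficients in $L^2(0,\tau;\ell^2(V))$. This suffices, using $V\subset L^6$ for the last functional. The same argument applies to a difference of solutions.

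**Lemma 4.3.** *Let $\tau_j\uparrow\tau\le T$ be stopping times. Let $X,Y,\rho,\eta\ge0$ be progressive processes, with $X$ continuous and $X_0$ deterministic. Suppose that, on each $[0,\tau_j]$, the last three are integrable and*
$$dX+Y\,dt\le(\rho X+\eta)\,dt+dM$$
*for a continuous local martingale $M$. Then, for $R,\varepsilon,\lambda>0$,*
$$\mathbb P\Big(\sup_{t<\tau}\Big(X_t+\int_0^tY\Big)>\lambda,\ \int_0^\tau\rho\le R,\ \int_0^\tau\eta\le\varepsilon\Big)\le\frac{e^R(X_0+\varepsilon)}\lambda.$$
*In particular, if $\int_0^\tau(\rho+\eta)<\infty$ a.s., then $\sup_{t<\tau}X_t+\int_0^\tau Y<\infty$ a.s.*

*Proof.* Let $E_t=\exp(-\int_0^t\rho)$. Up to the stopping time $\tau_j\wedge\inf\{t:\int_0^t\eta>\varepsilon\}$,
$$0\le E_tX_t+\int_0^tEY\le X_0+\varepsilon+\int_0^tE\,dM.$$
The stopped right-hand side is a non-negative local martingale, hence a supermartingale. It exceeds $\lambda e^{-R}$ with probability at most $e^R(X_0+\varepsilon)/\lambda$. Let $j\to\infty$. For the last claim, let $\lambda\to\infty$ and then $R,\varepsilon\to\infty$. ∎

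Let $U,U'$ be pathwise solutions on $[0,\tau]$, $\tau\le T$, for noise data at distance $\delta\le1$. Primes denote the operators of the second equation. The difference $W=U'-U$ has drift $f-A_\sigma'W$ and noise coefficients $\mathbf P(\gamma_k-L_k'W)\in V$, where
$$
\begin{aligned}
f&=-B(W,W)-B(W,U)-B(U,W)+\mathbf P\big(F'(U')-F(U)\big)-(A_\sigma'-A_\sigma)U,\\
\gamma_k&=g_k'(U')-g_k(U)-(L_k'-L_k)U.
\end{aligned}
$$
By (1.3), $L_k$ is linear in $\phi_k$. Hence (2.3) and Proposition 4.2 are invariant under orthogonal changes of the sequence $(\beta^k)$, and the two noises need not split into barotropic and baroclinic modes in the same basis.

Apart from $\partial_tv_s$, all the coefficients are polynomial in $(\phi,u_s)$, and they were bounded using only the supremum in (1.2). They are thus locally Lipschitz in the data, and (2.2) gives
$$\|f\|^2+\|\gamma\|_1^2\le C\big(|W|_*^4+|U|_*^2|W|_*^2+\|W\|_1^2+\eta\big),\qquad\eta=\delta^2(1+\|U\|_2^2)+\|\partial_t(v_s'-v_s)\|^2.$$
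By (2.1), the term $|W|_*^4$ is absorbed by the dissipation as long as $\|W\|_V\le r$, for a small constant $r$. Until then, Proposition 4.2 gives
$$d\|W\|_V^2+c\|W\|_2^2\,dt\le C\big((1+|U|_*^4)\|W\|_V^2+\eta\big)dt+dM.$$
For $\lambda<r^2$, the level $\lambda$ is crossed before $\|W\|_V$ reaches $r$. Lemma 4.3 therefore yields
$$
\begin{aligned}
\mathbb P\Big(\sup_{t\le\tau}\Big(\|W\|_V^2+c\int_0^t\|W\|_2^2\Big)>\lambda\Big)\le{}&\frac{e^R(\|W(0)\|_V^2+\varepsilon)}\lambda\\
&+\mathbb P\Big(C\int_0^\tau(1+|U|_*^4)>R\Big)+\mathbb P\Big(C\int_0^\tau\eta>\varepsilon\Big).
\end{aligned}\tag{4.6}
$$
For identical data, $W(0)=0$ and $\eta=0$. Letting $\varepsilon\to0$ and then $R\to\infty$ proves uniqueness.

### 4.3 Existence and blow-up criterion

We use the classical theorem on coercive linear equations, in the triple $\mathcal D(A)\subset V\subset H$ (see [15, Chapter 4] and [2]).

> Let $\mathsf A(t):\mathcal D(A)\to H$ and $\mathsf B(t):\mathcal D(A)\to\ell^2(V)$ be linear, measurable in $t$ and uniformly bounded, with
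> $$-2(\mathsf AU,(A+1)U)+\|\mathsf BU\|_{\ell^2(V)}^2+c\|U\|_2^2\le C\|U\|_V^2.$$
> For $U_0\in V$ and progressive square-integrable $f,\gamma$, the equation $dU+\mathsf AU\,dt=f\,dt+\sum_k(\mathsf B_kU+\gamma_k)\,d\beta^k$ has a unique solution, and
> $$\mathbb E\|U\|_{\mathcal X_T}^2\le C\|U_0\|_V^2+C\,\mathbb E\int_0^T\big(\|f\|^2+\|\gamma\|_{\ell^2(V)}^2\big).$$

By Proposition 4.2, it applies to $\mathsf AU=A_\sigma U-\mathbf P(F(U)-F(0))$ and $\mathsf BU=G(U)-G(0)$. So, if $B(U,U)$ is replaced in (2.3) by a progressive $b\in L^2(\Omega\times(0,T);H)$, there is a unique solution $\Psi(b)$. The map $\Psi$ is Lipschitz into $L^2(\Omega;\mathcal X_T)$. If $b=b'$ up to a stopping time, then $\Psi(b)=\Psi(b')$ up to that time, by coercivity and Lemma 4.3.

Let $\mathcal N_{s,t}(U)=(\int_s^t|U|_*^4)^{1/4}$, which is at most $C\|U\|_{\mathcal X_T}$ by (2.1). Let $\chi(x)=\min(1,(2-x)_+)$. For $\kappa>0$ and a stopping time $s\le T$, set
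$$b_s(U)(t)=\mathbf 1_{t>s}\,\chi\big(\mathcal N_{s,t}(U)/\kappa\big)\,B(U,U)(t).$$
By (2.2), $\|b_s(U)\|_{L^2(0,T;H)}\le C\kappa^2$. Moreover, pathwise,
$$\|b_s(U)-b_s(U')\|_{L^2(0,T;H)}\le C\kappa\,\mathcal N_{s,T}(U-U').\tag{4.7}$$
Indeed, let $t_1,t_2$ be the times at which $\mathcal N_{s,\cdot}(U)$ and $\mathcal N_{s,\cdot}(U')$ reach $2\kappa$, or $T$ if they do not. By symmetry, assume $t_1\le t_2$. Denoting the two cut-offs by $\chi_1,\chi_2$, the difference is
$$(\chi_1-\chi_2)B(U',U')+\chi_1\big(B(U,U)-B(U',U')\big).$$
The first term is supported in $[s,t_2]$, and $|\chi_1-\chi_2|\le\mathcal N_{s,T}(U-U')/\kappa$. The second is supported in $[s,t_1]$, where both norms are at most $2\kappa$. So (4.7) follows from (2.2).

Fix $\kappa$ so small that $U\mapsto\Psi(b+b_s(U))$ is a contraction on the adapted processes of $L^2(\Omega;\mathcal X_T)$. This choice is independent of $b$ and $s$. Starting from $\tau_0=0$, define $U^{j+1}$ and $\tau_{j+1}$ by
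$$U^{j+1}=\Psi\big(\mathbf 1_{(0,\tau_j]}B(U^j,U^j)+b_{\tau_j}(U^{j+1})\big),\qquad\tau_{j+1}=T\wedge\inf\{t\ge\tau_j:\mathcal N_{\tau_j,t}(U^{j+1})=\kappa\}.$$
By induction, the first forcing has $L^2(0,T;H)$ norm at most $C\sqrt j\,\kappa^2$, the process $U^{j+1}$ equals $U^j$ on $[0,\tau_j]$, and it solves (2.3) on $[0,\tau_{j+1}]$. Since $\tau_1>0$, the pair $(U^1,\tau_1)$ completes the proof of Theorem 1. ∎

The $U^j$ define a solution $U$ up to $\tau=\lim\tau_j$. Each step which stops before $T$ adds $\kappa^4$ to $\int|U|_*^4$. Hence, almost surely,
$$\text{either }\tau_j=T\text{ for some }j,\qquad\text{or }\int_0^\tau|U|_*^4=\infty.\tag{4.8}$$

## 5. Global-in-time pathwise solutions for the quasi-barotropic problem

We now consider $(\hat{\mathcal P}_K)$ and exclude the second case in (4.8). In this section, *bounded* and *integrable* mean almost surely bounded and integrable on $(0,\tau)$. By (3.1) and Lemma 4.3, $\|U\|$ is bounded and $\|U\|_1^2$ is integrable. By (2.1),
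$$\rho:=m+\|U\|_1^2+[v]^4\quad\text{is integrable}.$$
We set
$$X=\int_{\mathcal S}|\tilde v|^4,\qquad Y=\int_{\mathcal S}|\tilde v|^2|\nabla\tilde v|^2,\qquad N=\nabla_H\cdot\overline{\tilde v\otimes\tilde v},$$
so that $\|N\|^2\le CY$.

### 5.1 $H^1$ estimate for the barotropic mode

We have $\overline{u\cdot\nabla v}=\bar v\cdot\nabla_H\bar v+N$, and $\|\bar v\cdot\nabla_H\bar v\|^2\le C[v]^2\|\bar v\|_1\|\bar v\|_2$ by (2.1). Hence (4.5) and Young's inequality give
$$\mathscr L\|\bar v\|_V^2+c_1\|\bar v\|_2^2\le C_1Y+C\rho\,(1+\|\bar v\|_V^2).\tag{5.1}$$

### 5.2 $L^4$ estimate for the baroclinic mode

Subtracting the vertical mean removes both the pressure and the stochastic diffusion of the baroclinic modes:
$$d\tilde v=\Big(-\mathscr A\tilde v+\tfrac12\sum_k\bar{\mathcal T}_k^2\tilde v-u\cdot\nabla\tilde v-\tilde v\cdot\nabla_H\bar v+N+\tilde F\Big)dt+\sum_k(\gamma_k-\bar{\mathcal T}_k\tilde v)\,d\beta^k.\tag{5.2}$$
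Here $\gamma_k=\tilde g_k-\widetilde{\phi_k^H}\cdot\nabla_H\bar v$. By Lemma 3.1 and (2.1),
$$\sum_k\|\gamma_k\|_{L^4}^2\le C\big(\rho+\|\bar v\|_1\|\bar v\|_2\big),\qquad\sum_k\|\partial_z\gamma_k\|^2\le C\rho.\tag{5.3}$$
Let $\psi(\xi)=|\xi|^4$, so that $4|\xi|^2I\le\psi''(\xi)\le12|\xi|^2I$. We estimate the terms of $\mathscr LX$ in turn.

*Viscosity and transport.* Since $\partial_{\mathbf n}\tilde v\cdot\tilde v=0$ on $\Gamma_l$ and $\partial_z\tilde v=0$ on $\Gamma_u\cup\Gamma_b$, the viscosity contributes at most $-4\min(\mu_v,\nu_v)Y$. The term $u\cdot\nabla\tilde v$ contributes zero.

*Noise.* Skew-symmetry gives the exact cancellation
$$\big(\bar{\mathcal T}_k^2\tilde v,\psi'(\tilde v)\big)+\int_{\mathcal S}\psi''(\tilde v)[\bar{\mathcal T}_k\tilde v,\bar{\mathcal T}_k\tilde v]=0.$$
By (5.3), the remaining noise terms are at most
$$\varepsilon Y+C_\varepsilon X^{1/2}\sum_k\|\gamma_k\|_{L^4}^2\le\varepsilon Y+\varepsilon\|\bar v\|_2^2+C_\varepsilon\rho\,(1+X).$$

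*Other terms.* Let $q=|\tilde v|^2$. Then $[q]^2+\|q\|_{L^3}^2\le C\|q\|\|q\|_1\le CX^{1/2}(X+Y)^{1/2}$. As $\nabla\bar v$ and $N$ do not depend on $z$, Hölder's inequality gives
$$
\begin{aligned}
\int_{\mathcal S}|\nabla\bar v|\,q^2&\le C\|\bar v\|_1[q]^2\le C\|\bar v\|_1X^{1/2}(X+Y)^{1/2},\\
\int_{\mathcal S}|N|\,|\tilde v|\,q&\le C\|N\|\,[v]\,[q]\le C[v]\,X^{1/4}(X+Y)^{3/4},\\
\int_{\mathcal S}|\tilde F|\,q^{3/2}&\le\|F\|\,\|q\|_{L^3}^{3/2}\le C\|F\|\,X^{3/8}(X+Y)^{3/8}.
\end{aligned}
$$
By Young's inequality, each line is at most $\varepsilon Y+C_\varepsilon\rho(1+X)$.

Altogether, there is $c_2>0$ such that, for every $\varepsilon>0$,
$$\mathscr LX+c_2Y\le\varepsilon\|\bar v\|_2^2+C_\varepsilon\rho\,(1+X).\tag{5.4}$$
Take $p=(C_1+1)/c_2$ and $\varepsilon=c_1/(2p)$, and let $\Phi=1+\|\bar v\|_V^2+pX$. By (5.1) and (5.4),
$$\mathscr L\Phi+\tfrac{c_1}2\|\bar v\|_2^2+Y\le C\rho\,\Phi.$$
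Lemma 4.3 shows that $\|\bar v\|_2^2+Y$ is integrable.

### 5.3 $L^2$ estimate for the vertical shear

Let $\zeta=\partial_zv$. It vanishes on $\Gamma_u\cup\Gamma_b$, and $\zeta\cdot\mathbf n=0$ on $\Gamma_l$. To compute $\mathscr L\|\zeta\|^2$, we pair the drift with $-2\partial_z\zeta$, which annihilates every term independent of $z$. Expanding $v$ in the functions $\cos(j\pi z/h)$ gives
$$(\mathscr Av,-\partial_z\zeta)\ge c\|\zeta\|_1^2,\qquad(\bar{\mathcal T}_k^2v,-\partial_z\zeta)=-\|\bar{\mathcal T}_k\zeta\|^2.$$
The second identity cancels the leading part of the Itô term $\sum_k\|\partial_z\gamma_k-\bar{\mathcal T}_k\zeta\|^2$. By (5.3), the rest of that term and the contribution of $F$ are at most $\varepsilon\|\zeta\|_1^2+C_\varepsilon\rho$.

For the advection, integrate by parts in $z$, use $(u\cdot\nabla\zeta,\zeta)=0$, and then integrate by parts horizontally:
$$
\begin{aligned}
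|(u\cdot\nabla v,\partial_z\zeta)|&=\big|\big(\zeta\cdot\nabla_Hv-(\nabla_H\cdot v)\zeta,\ \zeta\big)\big|\\
&\le C\int_{\mathcal S}|v|\,|\zeta|\,|\nabla\zeta|\le C\big(Y^{1/2}+\|\bar v\|_{L^\infty}\|\zeta\|\big)\|\zeta\|_1.
\end{aligned}
$$
Since $H^2\subset L^\infty$, we obtain
$$\mathscr L\|\zeta\|^2+c\|\zeta\|_1^2\le C\|\bar v\|_2^2\|\zeta\|^2+C(\rho+Y).$$
By Lemma 4.3, $\|\zeta\|$ is bounded and $\|\zeta\|_1^2$ is integrable. Hence $[\zeta]^4$ is integrable.

### 5.4 Global existence

By (2.1) and (2.2),
$$\|B(v,v)\|^2\le C([v]+[\zeta])^2\|v\|_1\|v\|_2,\qquad\|B(v,\theta)\|^2\le C|v|_*^2\|\theta\|_1\|\theta\|_2.$$
Inserting these bounds in (4.5) gives
$$
\begin{aligned}
\mathscr L\|v\|_V^2+c\|v\|_2^2&\le C(\rho+[\zeta]^4)(1+\|v\|_V^2),\\
\mathscr L\|\theta\|_V^2+c\|\theta\|_2^2&\le C(\rho+|v|_*^4)(1+\|\theta\|_V^2).
\end{aligned}
$$
By Lemma 4.3 and (2.1), the first line makes $|v|_*^4$ integrable. The second then makes $|\theta|_*^4$ integrable. So the first case of (4.8) holds almost surely, and $U$ is a pathwise solution on $[0,T]$. Since $T$ is arbitrary and solutions are unique, the first point of Theorem 2 follows. ∎

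### 5.5 Continuity with respect to the initial state and the noise

Apply (4.6) with $U'=U^n$ and $\tau=T$. As $n\to\infty$, we have $W(0)\to0$ in $V$ and $\int_0^T\eta\to0$ almost surely. The variable $\int_0^T|U|_*^4$ is almost surely finite and does not depend on $n$. Let $n\to\infty$, then $\varepsilon\to0$, then $R\to\infty$. This proves the second point of Theorem 2. ∎

## Appendix. On the hypotheses

### A.1 The Itô–Stokes drift

In [9] it is assumed that $u_s=\frac12\nabla\cdot a$ is divergence-free, and that $u_s$ and the $\phi_k$ have zero normal component on $\partial\mathcal S$. With $\mathbf x=(x,y,z)$, two integrations by parts then give
$$0=\int_{\mathcal S}u_s\cdot\nabla|\mathbf x|^2=\int_{\mathcal S}(\nabla\cdot a)\cdot\mathbf x=-\int_{\mathcal S}\operatorname{tr}a=-\sum_k\|\phi_k\|^2.$$
So the noise vanishes, and (1.2) and (C) hold trivially. Assumption (1.2) covers both natural repairs: one may keep $u_s=\frac12\nabla\cdot a$ without asking it to be solenoidal, or prescribe a solenoidal $u_s$ separately.

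### A.2 Necessity of the compatibility condition

**Proposition A.1.** *Assume (1.2), with time-independent data. If (2.3) has a pathwise solution starting from $U_0\in\mathcal D(A)$, up to a stopping time $\tau>0$, then $G_k(U_0)\in V$ for all $k$.*

*Proof.* Let $f\in L^2(0,\tau;H)$ be the drift. The finite-dimensional Itô formula gives
$$\int_0^\tau\sum_k\|P_nG_k\|_V^2=\|P_nU(\tau)\|_V^2-\|P_nU_0\|_V^2-2\int_0^\tau(P_nf,(A+1)U)-2\sum_k\int_0^\tau(P_nG_k,(A+1)U)\,d\beta^k.$$
The last term has quadratic variation at most $C\int_0^\tau(1+\|U\|_1^2)\|U\|_2^2$, uniformly in $n$. So the right-hand side is bounded in probability. By monotone convergence, almost surely $G_k(U(t))\in V$ for almost every $t<\tau$.

By Step 2 of Lemma 4.1, for $U\in\mathcal D(A)$ the condition $G_k(U)\in V$ is equivalent to
$$\mathbf P\big(g_k(U)+S_k\Pi_kU\big)\in V.\tag{A.1}$$
By Lemma 3.1, this is a closed condition on $U\in V$. Let $t\to0$. ∎

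Condition (C) can fail even when the modes vanish on $\Gamma_l$. Let $d$ be the distance to $\Gamma_l$, and let $\xi(x,y)$ be smooth and equal to $d^4\nabla_Hd$ near $\Gamma_l$. Take the single baroclinic mode
$$\phi^H=\varepsilon\cos(\pi z/h)\,\xi,\qquad\phi^z=-\varepsilon\tfrac h\pi\sin(\pi z/h)\,\nabla_H\cdot\xi,$$
with $u_s=\frac12\nabla\cdot a$. On $\Gamma_l$, the terms of $g(0)$ which do not contain $J$ vanish, and the filtered term is $O(\varepsilon^3)$. Since $\nabla_H\cdot\xi=4d^3+O(d^4)$, we have on $\Gamma_l$
$$J\mathscr A\phi^z\cdot\mathbf n=24\,\varepsilon\mu_v\,(h/\pi)^2\big(1-\cos(\pi z/h)\big).$$
This depends on $z$, so $\mathbf P$ cannot remove it. Hence, for any $K$ and all small $\varepsilon>0$, we have $G(0)\notin V$, and no pathwise solution starts from $U_0=0$.

The obstruction is confined to the wall. Let $\chi(x,y)$ be smooth, zero on $\Gamma_l$ and equal to one outside an arbitrarily thin layer. Replacing $g_k(U)$ by $\chi g_k(U)-(1-\chi)S_k\Pi_kU$ preserves Lemma 3.1 and enforces (A.1). After this modification, Theorems 1 and 2 hold for every $K\in H^3$ and every noise satisfying (1.2).
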